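\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cZ{\mathcal Z}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\TV{\mathrm{TV}}
\def\RT{\mathrm{RT}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\rev{\mathrm{rev}}

\begin{document}

\title{Homotopy invariance of Turaev--Viro and\\ Reshetikhin--Turaev invariants is an arithmetic property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which spherical fusion categories and which modular categories give invariants of closed $3$-manifolds that depend only on the oriented homotopy type. For a Turaev--Viro invariant, this happens if and only if the quantum dimensions and the values on lens spaces lie in multiquadratic fields. A Reshetikhin--Turaev invariant must in addition have integral central charge. It follows that the invariants of all weakly integral fusion categories and of the Haagerup category are homotopy invariants, whereas that of the extended Haagerup category is not.
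\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 18M20, 57K16, 16T05}

\section{Introduction}

\subsection{Invariants of spherical and modular categories}

All categories are over $\mathbb C$, and all $3$-manifolds are closed, connected and oriented. A spherical fusion category $\cC$ has a Turaev--Viro invariant $\TV_\cC$~\cite{BW96}. A modular category $\cM$ has a Reshetikhin--Turaev invariant $\RT_\cM$~\cite{Tu}. The first is a special case of the second, because $\TV_\cC=\RT_{\cZ(\cC)}$ for the center $\cZ(\cC)$~\cite{TV}.

We call such an invariant a \emph{homotopy invariant} if it takes the same value on any two manifolds related by a homotopy equivalence of degree $+1$.

\subsection{Hopf algebras and Weak Hopf Algebras}

Pfeiffer~\cite{Pf} showed that every spherical fusion category is the category of comodules of a self-dual Weak Hopf Algebra. One of his motivations was an empirical observation: none of the known categories whose Turaev--Viro invariant sees more than the homotopy type comes from an ordinary Hopf algebra.

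Is this always so? And exactly which categories see more than the homotopy type? We answer both questions. The answer to the first is yes. The dividing line asked for in the second, however, is not the one between Hopf algebras and Weak Hopf Algebras.

\subsection{Multiquadratic numbers}

A number field is \emph{multiquadratic} if it is generated by square roots of rational numbers. We include $\Q$ itself, and call a number multiquadratic if it lies in such a field.

Let $d_x$ and $\theta_x$ be the dimensions and twists of the simple objects $x$ of a modular category $\cM$. We write
\begin{equation}
D=\Bigl(\sum_x d_x^2\Bigr)^{1/2}>0,\qquad \kappa=\frac1D\sum_x\theta_xd_x^2 .
\end{equation}
The number $\kappa=e^{2\pi ic/8}$ is a root of unity, and $c$ is the central charge modulo $8$.

\begin{theorem}\label{thm1}
The invariant $\RT_\cM$ of a modular category is a homotopy invariant if and only if the following three conditions hold.
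\begin{enumerate}
\item $\kappa^8=1$.
\item The numbers $d_x/D$ are multiquadratic.
\item The values of $\RT_\cM$ on lens spaces are multiquadratic.
\end{enumerate}
\end{theorem}

For a center $\cZ(\cC)$ we have $\kappa=1$ and $D=\dim\cC$. In this case the criterion can be put in a form that involves finitely many numbers.

\begin{theorem}\label{thm2}
Let $\cC$ be a spherical fusion category, and let $K$ be the field generated by the dimensions of its objects. The following are equivalent.
\begin{enumerate}
\item[(a)] $\TV_\cC$ is a homotopy invariant.
\item[(b)] $K$ is multiquadratic, and so are the values of $\TV_\cC$ on lens spaces.
\item[(c)] $K$ is multiquadratic, and for every root of unity $\zeta$ and every $\sigma\in\Gal(K/\Q)$ the sum
\[
\sum_{x\colon\theta_x=\zeta}\frac{d_x}{D}\,\sigma\Bigl(\frac{d_x}{D}\Bigr)
\]
over the simple objects of $\cZ(\cC)$ is rational.
\end{enumerate}
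\end{theorem}

\subsection{When the dimensions decide}

In many cases, the second half of (b) follows from the first. Let $N$ be the least common multiple of the orders of the twists of $\cZ(\cC)$. It is known that $K\subseteq\Q(\zeta_N)$. For a prime $\ell\mid N$ and an integer $a$ prime to $\ell$, let $\sigma_{a,\ell}$ be the automorphism of $\Q(\zeta_N)$ that raises the roots of unity of $\ell$-power order to the $a$-th power and fixes those of order prime to $\ell$. We call $\ell$ \emph{critical} if either
\begin{itemize}
\item $\ell\equiv1\pmod4$, $\ell$ ramifies in $K$, and $\ell^2\mid N$, or
\item $\ell=2$, $32\mid N$, and neither $\sigma_{3,2}$ nor $\sigma_{5,2}$ is trivial on $K$.
\end{itemize}

\begin{theorem}\label{thm3}
If $K$ is multiquadratic and no prime is critical, then $\TV_\cC$ is a homotopy invariant. The second hypothesis cannot be omitted: there is a spherical fusion category with $K=\Q(\sqrt5)$ whose invariant is not a homotopy invariant.
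\end{theorem}

\begin{corollary}\label{cor4}
$\TV_\cC$ is a homotopy invariant in each of the following cases.
\begin{enumerate}
\item $\cC$ is weakly integral. This includes the modules of every semisimple Hopf algebra $H$, and hence Kuperberg's invariant of $H$.
\item $K$ is a quadratic field whose discriminant is a product of negative prime discriminants, for example $\Q(\sqrt3)$, $\Q(\sqrt6)$, $\Q(\sqrt7)$ or $\Q(\sqrt{21})$.
\item $K$ is multiquadratic and $N$ is square-free.
\end{enumerate}
\end{corollary}

Part (1) turns Pfeiffer's observation into a theorem. Parts (2) and (3) show that its converse fails. For instance, the Fibonacci and Haagerup categories come from no Hopf algebra, and yet they give homotopy invariants.

\subsection{Earlier work and scope}

Freed and Gompf~\cite{FG} and Jeffrey~\cite{Je} computed the $\mathfrak{sl}_2$ invariants of lens spaces and found that they separate homotopy equivalent ones. Sokolov~\cite{So} determined which lens spaces the $\mathfrak{sl}_2$ Turaev--Viro invariants distinguish. In the other direction, Murakami, Ohtsuki and Okada~\cite{MOO} showed that the invariants of cyclic pointed categories depend only on the first Betti number and the linking pairing.

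The closest precedent for Theorem~\ref{thm3} is due to Okazaki~\cite{Ok}, who showed by an explicit calculation that the $E_6$ state sum is a homotopy invariant of lens spaces. Sato and Wakui~\cite{SW} computed lens space invariants of the Haagerup and related subfactors. We are not aware of an earlier criterion that applies to all categories.

Our main tool is the congruence property of modular representations together with their Galois symmetry. It goes back to Coste and Gannon~\cite{CG} and was proved for all modular categories by Ng and Schauenburg~\cite{NS} and by Dong, Lin and Ng~\cite{DLN}. Funar~\cite{Fu} used the congruence property to find torus bundles with equal invariants. Once this tool is granted, our proofs are short. The case of integer dimensions is the easiest one and may well be known to experts.

The results fall short of the larger aim behind~\cite{Pf}, which is to categorify these invariants in order to reach smooth $4$-manifolds. They only say which invariants see more than homotopy theory in dimension three.

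\subsection{Overview}

Section~\ref{sec2} collects the facts that we use. In Section~\ref{sec3} we treat modular categories with $\kappa=1$ and prove Theorem~\ref{thm2}, the first half of Theorem~\ref{thm3}, and Corollary~\ref{cor4}. Section~\ref{sec4} deals with the central charge and proves Theorem~\ref{thm1}. Section~\ref{sec5} contains examples, among them the one promised in Theorem~\ref{thm3}. The appendix reduces homotopy invariance to a statement about lens spaces.

\section{Preliminaries}\label{sec2}

\subsection{The modular representation}

Let $\cM$ be a modular category, and let $0$ denote its unit object. Write $T=\mathrm{diag}(\theta_x)$, and write $s$ for the $S$-matrix divided by $D$. The matrix $s$ is symmetric and unitary, and its entries $s_{0x}=d_x/D$ are real~\cite{ENO}.

Choose a root of unity $t_0$ with $t_0^3=\kappa^{-1}$. Then
\begin{equation}
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto s,\qquad
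\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto t=t_0T
\end{equation}
defines a linear representation $\rho$ of $\SL_2(\Z)$. The matrix $\rho(-1)=s^2$ is the permutation $x\mapsto x^*$, and so it fixes the basis vector $e_0$.

Let $n$ be the order of $t$. For $a\in(\Z/n)^\times$, let $\sigma_a$ be the automorphism $\zeta_n\mapsto\zeta_n^a$ of $\Q(\zeta_n)$, and put $\delta_a=\mathrm{diag}(a,a^{-1})\in\SL_2(\Z/n)$.

\begin{theorem}[see {\cite[Theorem II]{DLN}}]\label{thmDLN}
The representation $\rho$ factors through $\SL_2(\Z/n)$, and its matrices have entries in $\Q(\zeta_n)$. The matrix $G_a=\rho(\delta_a)$ is a signed permutation matrix, and
\begin{equation}\label{galois}
\sigma_a(s)=G_as,\qquad \sigma_a^2(\rho(g))=G_a\,\rho(g)\,G_a^{-1}\quad\text{for all }g.
\end{equation}
\end{theorem}

An element of $\Q(\zeta_n)$ is multiquadratic if and only if it is fixed by every $\sigma_a^2$. This is how multiquadratic numbers enter.

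\subsection{Lens spaces}

We normalize the invariant by $\RT_\cM(S^3)=1/D$, so that
\begin{equation}\label{sum}
\RT_\cM(Y\#Y')=D\,\RT_\cM(Y)\,\RT_\cM(Y').
\end{equation}
It is multiplicative under Deligne products of modular categories. For coprime integers $p\ge1$ and $q$, let $L(p,q)$ be the result of $-p/q$ surgery on the unknot. It depends only on $q$ modulo $p$, and $L(1,q)=S^3$. By Proposition~\ref{propA} and~\eqref{sum}, $\RT_\cM$ is a homotopy invariant if and only if
\begin{equation}\label{lenscond}
\RT_\cM(L(p,a^2q))=\RT_\cM(L(p,q))\qquad\text{whenever }\gcd(p,aq)=1.
\end{equation}

Let $0<q<p$, and expand $p/q=a_1-1/(a_2-\cdots-1/a_m)$ with all $a_i\ge2$. Then $L(p,-q)$ is obtained by surgery on a chain of unknots with framings $a_1,\dots,a_m$. Its linking matrix is positive definite. The surgery formula~\cite{Tu,Je} therefore reads
\begin{equation}\label{chain}
\RT_\cM(L(p,-q))=\kappa^{-m}\,(sT^{a_1}s\cdots T^{a_m}s)_{00}
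=t_0^{\,3m-\sum a_i}\,\rho(g)_{00},
\end{equation}
where
\begin{equation}\label{gmatrix}
g=\fs\ft^{a_1}\fs\cdots\ft^{a_m}\fs=\begin{pmatrix}-q&*\\p&-q^*\end{pmatrix},
\qquad 0<q^*<p,\quad qq^*\equiv1\pmod p .
\end{equation}

\subsection{Centers}

If $\cC$ is a spherical fusion category, then $\cZ(\cC)$ is modular with $D=\dim\cC$ and $\kappa=1$~\cite{Mu}.

\begin{lemma}\label{lemK}
The field generated by the dimensions of the objects of $\cC$ equals the field generated by the numbers $d_x/D$ of $\cZ(\cC)$.
\end{lemma}

\begin{proof}
The first field contains $D$, and it contains each $d_x$ because the forgetful functor preserves dimensions. The second field contains $1/D$ and hence each $d_x$. The object of $\cZ(\cC)$ induced from $X\in\cC$ has underlying object $\bigoplus_YY\otimes X\otimes Y^*$, summed over the simple $Y$~\cite[Proposition 5.4]{ENO}. Its dimension is $D\dim X$, and so the second field contains $\dim X$.
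\end{proof}

\section{Categories without anomaly}\label{sec3}

Throughout this section, $\cM$ is modular with $\kappa=1$. We take $t_0=1$, so that $n=N$ is the order of $T$. We write $K=\Q(s_{0x}:x)$. This is a totally real subfield of $\Q(\zeta_N)$.

\subsection{The invariant as a matrix coefficient}

Define $\Phi(g)=\rho(g)_{00}$ for $g\in\SL_2(\Z/N)$. Since $\theta_0=1$, the function $\Phi$ is unchanged if $g$ is multiplied by $\ft$ on either side. In particular, it depends only on the first column of $g$. Also $\Phi(-g)=\Phi(g)$. From~\eqref{chain} and~\eqref{gmatrix} we get
\begin{equation}\label{lensPhi}
\RT_\cM(L(p,q))=\Phi(g)\qquad\text{if the first column of $g$ is $(q,p)$ modulo $N$.}
\end{equation}
Up to sign, every element of $\SL_2(\Z/N)$ has a lift to $\SL_2(\Z)$ with positive lower left entry. Hence the values of $\Phi$ are exactly the values of $\RT_\cM$ on lens spaces.

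If $g$ has first column $(q,p)$, then
\begin{equation}\label{columns}
\delta_ag\delta_a\text{ has first column }(a^2q,\,p),\qquad
\delta_ag\delta_a^{-1}\text{ has first column }(q,\,a^{-2}p).
\end{equation}
The first operation is the one that occurs in homotopy theory. By~\eqref{galois}, the second one is a Galois conjugation. The proof consists in comparing the two.

\begin{lemma}\label{lemstar}
$\RT_\cM$ is a homotopy invariant if and only if
\begin{equation}\label{star}
\Phi(\delta_ag\delta_a)=\Phi(g)\qquad\text{for all }g\in\SL_2(\Z/N),\ a\in(\Z/N)^\times .
\end{equation}
\end{lemma}

\begin{proof}
Every unit modulo $p$, and every unit modulo $N$, is represented by an integer prime to $pN$. So~\eqref{lensPhi} and~\eqref{columns} turn~\eqref{lenscond} into~\eqref{star}.
\end{proof}

\begin{lemma}\label{lemfix}
The following are equivalent: $\Phi(\delta_a)=1$; $G_ae_0=e_0$; $\sigma_a$ is trivial on $K$.
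\end{lemma}

\begin{proof}
As $G_a$ is a signed permutation matrix, each of the first two statements says that row $0$ of $G_a$ is $e_0^{\mathsf T}$. Since $s$ is invertible, this holds if and only if row $0$ of $G_as=\sigma_a(s)$ equals row $0$ of $s$.
\end{proof}

Put $u_k=\fs\ft^{-k}\fs^{-1}=\bigl(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\bigr)$.

\begin{lemma}\label{lemformula}
For $a,b\in(\Z/N)^\times$ and $k\in\Z/N$,
\begin{equation}\label{master}
\Phi(\delta_au_k\delta_b)=\sum_x\theta_x^{-k}\,\sigma_a(s_{0x})\,\sigma_b^{-1}(s_{0x}).
\end{equation}
Every element of $\SL_2(\Z/N)$ has the form $\ft^iu_k\delta_b\ft^j$.
\end{lemma}

\begin{proof}
The left-hand side is $e_0^{\mathsf T}G_a\,sT^{-k}s^{-1}G_be_0$. By~\eqref{galois}, the row $e_0^{\mathsf T}G_as$ has entries $\sigma_a(s_{0x})$. The column $s^{-1}G_be_0$ is the conjugate transpose of the row $e_0^{\mathsf T}G_b^{-1}s$, whose entries $\sigma_b^{-1}(s_{0x})$ are real. This proves~\eqref{master}.

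If $(q,p)$ is the first column of $g$, then $b=q-ip$ is a unit modulo $N$ for a suitable $i$. With $k=p/b$, the matrices $\ft^{-i}g$ and $u_k\delta_b$ have the same first column, and so they differ by a power of $\ft$ on the right.
\end{proof}

\subsection{The criterion}

For a root of unity $\zeta$ and $b\in(\Z/N)^\times$, put
\begin{equation}
w_b(\zeta)=\sum_{x\colon\theta_x=\zeta}s_{0x}\,\sigma_b^{-1}(s_{0x})\in K .
\end{equation}

\begin{theorem}\label{thmfree}
If $\kappa=1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\RT_\cM$ is a homotopy invariant.
\item[(b)] $K$ and the values of $\RT_\cM$ on lens spaces are multiquadratic.
\item[(c)] $K$ is multiquadratic and all $w_b(\zeta)$ are rational.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (a) holds. Taking $g=1$ in~\eqref{star} gives $\Phi(\delta_{a^2})=1$ for all $a$. By Lemma~\ref{lemfix}, every $\sigma_a^2$ is trivial on $K$, and so $K$ is multiquadratic.

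We may therefore assume that $K$ is multiquadratic. Then $G_a^2e_0=e_0$, that is, $G_ae_0=G_a^{-1}e_0$. Hence
\begin{equation}\label{compare}
\Phi(\delta_ag\delta_a)=\Phi(\delta_ag\delta_a^{-1}),
\end{equation}
and by Lemma~\ref{lemstar}, (a) is equivalent to
\begin{equation}\label{starstar}
\Phi(\delta_ag\delta_a^{-1})=\Phi(g)\qquad\text{for all $g$ and $a$.}
\end{equation}
By~\eqref{galois}, the left-hand side is $\sigma_a^2(\Phi(g))$. Thus~\eqref{starstar} says that all values of $\Phi$ are multiquadratic. This proves that (a) is equivalent to (b).

Since $\delta_a$ normalizes the group generated by $\ft$, it suffices to check~\eqref{starstar} for $g=u_k\delta_b$. By~\eqref{master}, it then reads
\[
\sum_\zeta\zeta^{-k}\,\sigma_a(w_b(\zeta))=\sum_\zeta\zeta^{-k}\,w_b(\zeta),
\]
where $\zeta$ runs over the $N$-th roots of unity. By Fourier inversion, this holds for all $k$ if and only if $\sigma_a$ fixes each $w_b(\zeta)$. Hence (a) is equivalent to (c).
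\end{proof}

Theorem~\ref{thm2} is the case $\cM=\cZ(\cC)$, in view of Lemma~\ref{lemK}.

\subsection{Critical primes}

\begin{proof}[Proof of the first half of Theorem~\ref{thm3}]
Assume that $K$ is multiquadratic. Let $A$ be the set of all $a\in(\Z/N)^\times$ such that $\Phi(\delta_ag\delta_a^{-1})=\Phi(g)$ for every $g$. It is a subgroup, and by~\eqref{starstar} we have to show that it is the whole group. It contains two kinds of elements for obvious reasons:
\begin{enumerate}
\item[(i)] every $a$ for which $\sigma_a$ is trivial on $K$, by Lemma~\ref{lemfix}; in particular every square;
\item[(ii)] every $a$ with $a^2=1$, because $\delta_a$ is then central.
\end{enumerate}
Let $N_\ell$ be the largest power of the prime $\ell$ that divides $N$. We regard $(\Z/N_\ell)^\times$ as a direct factor of $(\Z/N)^\times$ and show that it lies in $A$ when $\ell$ is not critical.

If $\ell$ is unramified in $K$, this follows from (i), since the factor is the inertia group at $\ell$. If $\ell\equiv3\pmod4$, the factor is generated by its element $-1$ and its squares, and we use (i) and (ii). If $\ell=2$, the factor is generated by $-1$ and $3$, and also by $-1$ and $5$. So (i) and (ii) apply if $\sigma_{3,2}$ or $\sigma_{5,2}$ is trivial on $K$.

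There remain the cases $N_\ell=\ell$, and $\ell=2$ with $N_2\le16$. In both of them, each $a$ in the factor satisfies $a^2\equiv1\pmod{N/\ell}$. Let $g$ have first column $(q,p)$, and use~\eqref{columns}.

If $\ell\mid p$, then $a^{-2}p=p$ in $\Z/N$. So $\delta_ag\delta_a^{-1}$ has the same first column as $g$.

If $\ell\nmid p$, then $(a^2-1)q$ is a multiple of $p$ in $\Z/N$, because it vanishes modulo $N/N_\ell$ and $p$ is a unit modulo $N_\ell$. So $\delta_ag\delta_a$ has the same first column as $\ft^ig$ for some $i$, and we conclude with~\eqref{compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4}]
(1) If $\cC$ is weakly integral, so is $\cZ(\cC)$, and each $d_x^2$ is an integer~\cite[Propositions 8.21, 8.24 and 8.27]{ENO}. Thus $s_{0x}^2$ is rational and $\sigma(s_{0x})=\pm s_{0x}$, which gives condition (c) of Theorem~\ref{thmfree}. Kuperberg's invariant of a semisimple Hopf algebra $H$ equals $\dim H$ times the Turaev--Viro invariant of its modules~\cite{Ku,BW95}.

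(2) No prime $\ell\equiv1\pmod4$ ramifies in $K$. The component at $2$ of the quadratic character of $K$ is trivial or has discriminant $-4$ or $-8$. The character of discriminant $-4$ is trivial on $5$, and that of discriminant $-8$ is trivial on $3$. So no prime is critical.

(3) If $N$ is square-free, no prime is critical.
\end{proof}

\section{The central charge}\label{sec4}

In this section, $\cM$ is an arbitrary modular category.

\subsection{A necessary condition}

\begin{proposition}\label{propkappa}
If $\RT_\cM$ is a homotopy invariant, then $\kappa^8=1$.
\end{proposition}

\begin{proof}
Choose a positive integer $q$ with
\[
q\equiv7\pmod{16},\qquad q\equiv2\pmod9,\qquad q\equiv2\pmod\ell\ \text{ for all primes }\ell\ge5\text{ dividing }n.
\]
Then $q$ is prime to $6n$, and the greatest common divisor of $n$ and $(q^2-1)/2$ divides $24$.

By Dirichlet's theorem, there is a prime $p>q$ with $p\equiv1\pmod{4n}$ and $p\equiv2\pmod q$. Quadratic reciprocity gives $\bigl(\frac qp\bigr)=\bigl(\frac pq\bigr)=\bigl(\frac2q\bigr)=1$. So $q$ is a square modulo $p$, and $L(p,-q)$ and $L(p,-1)$ have the same invariant.

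Since $p\equiv1\pmod n$, the matrix~\eqref{gmatrix} is congruent to $\ft^{-q}\fs\ft^{-q^*}$ modulo $n$. Hence~\eqref{chain} becomes
\begin{equation}\label{exponent}
\RT_\cM(L(p,-q))=t_0^{\,e}/D,\qquad e=3m-\sum_ia_i-q-q^*.
\end{equation}
The same formula applies to $L(p,-1)$. There $m=1$ and $a_1=p$, so the exponent is $1-p$ and the invariant is $1/D$. We conclude that $t_0^{\,e}=1$.

Write $p=qk+2$. The continued fraction of $p/q$ is $(k+1,2,\dots,2,3)$, with $(q-3)/2$ entries in the middle. Therefore
\[
m=\frac{q+1}2,\qquad\sum_ia_i=k+q+1,\qquad q^*=\frac{p-k}2,
\]
and $2e=1-q-k-p$. Modulo $2n$ we have $p\equiv1$ and $qk\equiv-1$. It follows that
\[
qe\equiv\frac{1-q^2}2\pmod n .
\]
Since $t_0$ is a diagonal entry of $t$, we have $t_0^n=1$. Thus $t_0^{(q^2-1)/2}=1$, and by the choice of $q$, $t_0^{24}=1$. Finally $\kappa^8=t_0^{-24}=1$.
\end{proof}

\subsection{Cancelling the anomaly}

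For $j\ge1$, let $\cP_j$ be the pointed modular category on $\Z/2^j$ with all dimensions equal to $1$ and with $\theta_x=\exp(\pi ix^2/2^j)$. Its Gauss sum gives $\kappa=e^{2\pi i/8}$. Its invariant is a homotopy invariant, and each of its values is either zero or an eighth root of unity times the square root of a rational number~\cite{MOO}. In particular, these values are multiquadratic.

\begin{lemma}\label{lemnonzero}
If $2^j\nmid p$, then $\RT_{\cP_j}(L(p,q))\ne0$.
\end{lemma}

\begin{proof}
We may take $q$ odd. The category $\cP_j\boxtimes\cP_j^\rev$ has $\kappa=1$, and its invariant is $|\RT_{\cP_j}|^2$. All entries in row $0$ of its matrix $s$ equal $2^{-j}$. By~\eqref{lensPhi} and~\eqref{master},
\[
|\RT_{\cP_j}(L(p,q))|^2=\Bigl|2^{-j}\sum_{x\in\Z/2^j}\exp(-\pi ikx^2/2^j)\Bigr|^2,\qquad kq\equiv p\pmod{2^{j+1}} .
\]
The sum is a positive multiple of a quadratic Gauss sum with odd coefficient modulo $2^i$, and $i\ge2$ because $2^j\nmid k$. Such a sum is not zero.
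\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{propkappa}, we may assume that $\kappa^8=1$. Choose $h\ge1$ with $\kappa e^{2\pi ih/8}=1$, and put $\cM_j=\cM\boxtimes\cP_j^{\boxtimes h}$. Each $\cM_j$ has $\kappa=1$, and
\[
\RT_{\cM_j}=\RT_\cM\cdot(\RT_{\cP_j})^h .
\]
On any given lens space, the last factor is non-zero for large $j$ by Lemma~\ref{lemnonzero}. Hence $\RT_\cM$ satisfies~\eqref{lenscond} if and only if every $\RT_{\cM_j}$ does. In the same way, $\cM$ satisfies condition (3) if and only if every $\cM_j$ does. The numbers $d_x/D$ of $\cM_j$ are those of $\cM$ multiplied by $2^{-jh/2}$, so the same is true of condition (2). Now apply Theorem~\ref{thmfree} to each $\cM_j$.
\end{proof}

If $\cM$ is weakly integral, then so is each $\cM_j$, and the proof of Corollary~\ref{cor4}(1) applies. We obtain the following.

\begin{corollary}\label{corwi}
The invariant of a weakly integral modular category is a homotopy invariant if and only if its central charge is an integer.
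\end{corollary}

\section{Examples}\label{sec5}

\subsection{Quantum $\mathfrak{sl}_2$}

Let $\cC_r$, $r\ge3$, be the unitary modular category of $\mathfrak{sl}_2$ at level $r-2$. Its dimensions generate $K=\Q(\cos\frac\pi r)$. Its center is $\cC_r\boxtimes\cC_r^\rev$, and so $N$ divides $4r$.

The field $K$ is multiquadratic if and only if $a^2\equiv\pm1\pmod{2r}$ for all units $a$. If $r$ is even or divisible by $3$, the minus sign cannot occur, and the condition says that $2r\mid24$. Otherwise the choice $a=r+2$ forces $r=5$. So $K$ is multiquadratic precisely for $r\in\{3,4,5,6,12\}$, and in these cases no prime is critical. Therefore
\[
\TV_{\cC_r}\text{ is a homotopy invariant}\iff r\in\{3,4,5,6,12\}.
\]
The central charge $3-6/r$ is an integer only for $r=3$ and $r=6$, and these two categories are weakly integral. By Theorem~\ref{thm1} and Corollary~\ref{corwi},
\[
\RT_{\cC_r}\text{ is a homotopy invariant}\iff r\in\{3,6\}.
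\]

\subsection{Subfactors}

The even part of the $E_6$ subfactor has $K=\Q(\sqrt3)$, and so Corollary~\ref{cor4}(2) recovers Okazaki's result. The Haagerup category has $K=\Q(\sqrt{13})$ and $N=39$~\cite{EG}. Its invariant is a homotopy invariant by Corollary~\ref{cor4}(3).

For any spherical fusion category,
\begin{equation}\label{LN}
\TV_\cC(L(N,q))=\begin{cases}1&\text{if $\sigma_q$ is trivial on $K$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, by~\eqref{lensPhi} this value is $(G_q)_{00}\in\{0,\pm1\}$. The value $-1$ would give $\sigma_q(D)=-D$, but $D=\dim\cC$ is totally positive~\cite{ENO}. Now apply Lemma~\ref{lemfix}.

For the extended Haagerup category, $K$ is the cubic subfield of $\Q(\zeta_{13})$ and $N=65$~\cite{GM}. As $4$ is not a cube modulo $13$, formula~\eqref{LN} gives the values $1$ and $0$ on the homotopy equivalent lens spaces $L(65,1)$ and $L(65,4)$.

\subsection{Neither half of the criterion implies the other}

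\begin{example}
Choose a model of $\cC_7$ over a Galois number field, and let $\cC$ be the Deligne product of all its Galois conjugates. Every value of $\TV_\cC$ is a norm and hence rational. But $K=\Q(\cos\frac\pi7)$ is cubic, and so $\TV_\cC$ is not a homotopy invariant.
\end{example}

The next example completes the proof of Theorem~\ref{thm3}.

\begin{example}
Let $\cM$ be the unitary modular category of $\mathfrak{sl}_5$ at level $5$. Let $\cP$ be that of $\mathfrak{so}_{24}$ at level $1$; it is pointed, with twists $1,-1,-1,-1$. The adjoint conformal embedding gives a fusion category $\cC$ with $\cZ(\cC)\simeq\cM\boxtimes\cP^\rev$~\cite[Corollary 3.30 and Section 6]{DMNO}. This category is pseudo-unitary, and we give it its positive spherical structure.

The dimensions in $\cM$ are real elements of $\Z[\zeta_{10}]$, and the vector representation has dimension $1+\sqrt5$. Hence $K=\Q(\sqrt5)$. By~\eqref{master},
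\begin{equation}\label{L5}
\TV_\cC(L(5,-1))=\frac{1-3}4\,\tau,\qquad
\TV_\cC(L(5,1))=\frac{1-3}4\,\bar\tau,\qquad
\tau=\sum_\lambda\theta_\lambda^5s_{0\lambda}^2,
\end{equation}
where $\lambda$ runs over the simple objects of $\cM$.

To compute $\tau$, write $E(z)=e^{2\pi iz}$. Let $P$ and $Q$ be the weight and root lattices of $\mathfrak{sl}_5$, and let $\varrho=(2,1,0,-1,-2)$ be the Weyl vector. With $\mu=\lambda+\varrho$,
\[
\theta_\lambda=E\Bigl(\frac{|\mu|^2-10}{20}\Bigr),\qquad
s_{0\lambda}^2=\frac1{5\cdot10^4}\Bigl|\sum_{w\in S_5}\mathrm{sgn}(w)\,E\Bigl(\frac{\langle w\varrho,\mu\rangle}{10}\Bigr)\Bigr|^2 .
\]
Unfolding the sum over the alcove to a sum over $P/10Q$ gives
\begin{equation}
\tau=-\frac1{5\cdot10^4}\sum_{w\in S_5}\mathrm{sgn}(w)\sum_{\mu\in P/10Q}
E\Bigl(\frac{|\mu|^2}4+\frac{\langle\varrho-w\varrho,\mu\rangle}{10}\Bigr).
\end{equation}

The function $E(|\mu|^2/4)$ is invariant under translation by $2Q$. So the inner sum vanishes unless $\varrho-w\varrho\in5P$. This leaves the five cyclic shifts, which are even permutations. For them $\varrho-w\varrho=5\omega_j$, $0\le j\le4$, where $\omega_0=0$ and the other $\omega_j$ are the fundamental weights.

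Completing the square turns the inner sum into $E(-|\omega_j|^2/4)\,\Gamma$, where $|\omega_j|^2=j(5-j)/5$ and
\[
\Gamma=5^4\sum_{\mu\in P/2Q}E(|\mu|^2/4)=-5^4\sqrt{80}.
\]
The last step is Milgram's formula for the lattice $2Q$ with the form $\frac12\langle\cdot,\cdot\rangle$. This lattice is even, has rank $4$, and has dual $P$. With $\zeta=E(1/5)$, we find
\begin{equation}
\tau=\frac{\sqrt5}{20}\,\bigl(1+2\zeta^{-1}-2\zeta\bigr).
\end{equation}
This number is not real. By~\eqref{L5}, $\TV_\cC$ distinguishes $L(5,1)$ from $L(5,-1)$. These two spaces are homotopy equivalent, because $-1\equiv2^2\pmod5$.
\end{example}

\appendix
\section{Background on homotopy equivalent $3$-manifolds}

The following consequence of geometrization is known. We include a proof in order to keep track of orientations. It uses three facts.
\begin{enumerate}
\item There is a homotopy equivalence $L(p,q)\to L(p,q')$ of degree $+1$ if and only if $q'\equiv a^2q\pmod p$ for some $a$~\cite{Wh}.
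\item Two closed oriented $3$-manifolds are related by a homotopy equivalence of degree $+1$ if and only if some isomorphism of their fundamental groups matches the images of the fundamental classes in group homology~\cite{Sw}.
\item Every homotopy equivalence of closed oriented aspherical $3$-manifolds is homotopic to a homeomorphism. A $3$-manifold with finite fundamental group $\pi$ is homeomorphic to $S^3/\pi$ with $\pi\subset U(2)$ acting freely. If $\pi$ is not cyclic, it determines the manifold up to homeomorphism. See~\cite[Chapters 1 and 2]{AFW}.
\end{enumerate}

\begin{proposition}\label{propA}
Let $F$ be an invariant of closed connected oriented $3$-manifolds such that $F(Y\#Y')$ is determined by $F(Y)$ and $F(Y')$. Then $F$ is a homotopy invariant if and only if $F(L(p,a^2q))=F(L(p,q))$ whenever $\gcd(p,aq)=1$.
\end{proposition}

\begin{proof}
The condition is necessary by (1). Conversely, let $f\colon Y\to Y'$ be a homotopy equivalence of degree $+1$, and decompose both manifolds into primes. By the uniqueness of free product decompositions, they have the same number of summands $S^1\times S^2$. Moreover, the remaining summands $Y_i$ and $Y_i'$ can be numbered so that $f$ carries $\pi_1Y_i$ to a conjugate of $\pi_1Y_i'$.

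We have $H_3(\pi_1Y)=\bigoplus_iH_3(\pi_1Y_i)$, and the class of $Y$ is the sum of the classes of the $Y_i$. Hence the induced isomorphisms $\pi_1Y_i\to\pi_1Y_i'$ match the fundamental classes. By (2), there are homotopy equivalences $Y_i\to Y_i'$ of degree $+1$. It suffices to show that $F(Y_i)=F(Y_i')$.

If $Y_i$ is aspherical, this follows from (3). If $Y_i$ is a lens space, it follows from (1) and the hypothesis. Otherwise $Y_i=S^3/\pi$ with $\pi\subset U(2)$ not cyclic, and there is a homeomorphism $Y_i\to Y_i'$. If it reversed the orientation, then $Y_i$ would have a self-equivalence of degree $-1$. We show that this is impossible.

An abelian group acting freely on $S^3$ is cyclic, so $\pi$ is not abelian. Its image in $PU(2)\cong SO(3)$ is therefore not cyclic and contains an involution. Thus $\pi$ contains an element of $2$-power order with eigenvalues $\lambda$ and $-\lambda$. Since the action is free, these eigenvalues have the same order, which is then at least $4$. So $\pi$ contains an element of order $4$.

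Such an element is either the scalar $\pm i$ or has eigenvalues $i$ and $-i$. The two types cannot both occur in $\pi$, for otherwise a non-trivial product would have the eigenvalue $1$. Hence all cyclic subgroups of order $4$ give the same oriented covering space, which is $L(4,1)$ or $L(4,-1)$. A self-equivalence of $Y_i$ of degree $-1$ would lift to a self-equivalence of this lens space of degree $-1$. This contradicts (1), since $-1$ is not a square modulo $4$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.
\bibitem{BW95} J.~W.~Barrett and B.~W.~Westbury, The equality of 3-manifold invariants, \emph{Math. Proc. Cambridge Philos. Soc.} 118 (1995).
\bibitem{BW96} J.~W.~Barrett and B.~W.~Westbury, Invariants of piecewise-linear 3-manifolds, \emph{Trans. Amer. Math. Soc.} 348 (1996).
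\bibitem{CG} A.~Coste and T.~Gannon, Remarks on Galois symmetry in rational conformal field theories, \emph{Phys. Lett. B} 323 (1994).
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} 677 (2013).
\bibitem{DLN} C.~Dong, X.~Lin and S.-H.~Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} 9 (2015).
\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005).
\bibitem{EG} D.~E.~Evans and T.~Gannon, The exoticness and realisability of twisted Haagerup--Izumi modular data, \emph{Comm. Math. Phys.} 307 (2011).
\bibitem{FG} D.~S.~Freed and R.~E.~Gompf, Computer calculation of Witten's 3-manifold invariant, \emph{Comm. Math. Phys.} 141 (1991).
\bibitem{Fu} L.~Funar, Torus bundles not distinguished by TQFT invariants, \emph{Geom. Topol.} 17 (2013).
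\bibitem{GM} T.~Gannon and S.~Morrison, Modular data for the extended Haagerup subfactor, \emph{Comm. Math. Phys.} 356 (2017).
\bibitem{Je} L.~C.~Jeffrey, Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation, \emph{Comm. Math. Phys.} 147 (1992).
\bibitem{Ku} G.~Kuperberg, Involutory Hopf algebras and 3-manifold invariants, \emph{Internat. J. Math.} 2 (1991).
\bibitem{Mu} M.~M\"uger, From subfactors to categories and topology II, \emph{J. Pure Appl. Algebra} 180 (2003).
\bibitem{MOO} H.~Murakami, T.~Ohtsuki and M.~Okada, Invariants of three-manifolds derived from linking matrices of framed links, \emph{Osaka J. Math.} 29 (1992).
\bibitem{NS} S.-H.~Ng and P.~Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, \emph{Comm. Math. Phys.} 300 (2010).
\bibitem{Ok} K.~Okazaki, The $E_6$ state sum invariant of lens spaces, preprint (2014).
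\bibitem{Pf} H.~Pfeiffer, Finitely semisimple spherical categories and modular categories are self-dual, \emph{Adv. Math.} 221 (2009).
\bibitem{SW} N.~Sato and M.~Wakui, Computations of Turaev--Viro--Ocneanu invariants of 3-manifolds from subfactors, \emph{J. Knot Theory Ramifications} 12 (2003).
\bibitem{So} M.~V.~Sokolov, Which lens spaces are distinguished by Turaev--Viro invariants, \emph{Math. Notes} 61 (1997).
\bibitem{Sw} G.~A.~Swarup, On a theorem of C.~B.~Thomas, \emph{J. London Math. Soc.} 8 (1974).
\bibitem{Tu} V.~G.~Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.
\bibitem{TV} V.~Turaev and A.~Virelizier, \emph{Monoidal Categories and Topological Field Theory}, Birkh\"auser, 2017.
\bibitem{Wh} J.~H.~C.~Whitehead, On incidence matrices, nuclei and homotopy types, \emph{Ann. of Math.} 42 (1941).
\end{thebibliography}

\end{document}
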